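\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathrm{V}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The Zassenhaus Conjecture for $\SL(2,p)$ and $\SL(2,p^2)$]{A short proof of the Zassenhaus Conjecture\\ for $\SL(2,p)$ and $\SL(2,p^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{16U60, 16S34}

\begin{document}

\begin{abstract}
Let $G=\SL(2,q)$. Del R\'io and Serrano proved that a unit of $\Z G$ of augmentation $1$, whose order is finite and coprime with $q$, is conjugate in $\Q G$ to an element of $G$. They deduced the Zassenhaus Conjecture for $\SL(2,p)$ and $\SL(2,p^2)$, with $p$ prime. We give a short proof of their theorem on units of order coprime with $q$, which uses no previous result on the units of $\Z\SL(2,q)$ or $\Z\PSL(2,q)$. We let a minimal counterexample act on the fixed spaces of its proper powers in the symmetric powers of the natural module. This yields a closed formula for its partial augmentations, and the formula shows that one of them is not an integer.
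\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\V(\Z G)$ be the group formed by the units of $\Z G$ with augmentation $1$. Elements of $\Z G$ which are conjugate by a unit of $\Q G$ are called \emph{rationally conjugate}. The following problem goes back to \cite{Zassenhaus}.

\begin{quote}
\textbf{Zassenhaus Conjecture:} Each element of finite order in $\V(\Z G)$ is rationally conjugate to some $g\in G$.
\end{quote}

The conjecture is true for nilpotent groups \cite{Weiss} and for cyclic-by-abelian groups \cite{CMR}, and it fails for some metabelian groups \cite{EM}. The first infinite family of non-solvable groups satisfying it was found by del R\'io and Serrano \cite{RS}. The purpose of this paper is to give a simpler proof of their main theorem, which we state as follows.

\begin{theorem}\label{main}
Let $q$ be a prime power, let $G=\SL(2,q)$ and let $\rho:\Z G\to M_2(\F_q)$ be the ring homomorphism extending the inclusion of $G$. If $u\in\V(\Z G)$ has finite order coprime with $q$, then $\rho(u)$ belongs to $G$ and $u$ is rationally conjugate to $\rho(u)$.
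\end{theorem}

For $q$ odd this is \cite[Theorem~1.1]{RS}, with the group element made explicit. For $q$ even it is a case of a theorem of Margolis, del R\'io and Serrano \cite[Theorem~1.1]{MRS}. As in \cite{RS}, earlier results on units of order divisible by the characteristic then give the following.

\begin{theorem}\label{ZC}
For every prime $p$, the groups $\SL(2,p)$ and $\SL(2,p^2)$ satisfy the Zassenhaus Conjecture.
\end{theorem}

The proof of Theorem~\ref{main} in \cite{RS}, the only one known to us for $q$ odd, has three branches depending on the order $n$ of $u$. If $4\nmid n$, it invokes the main theorem of \cite{MRS} on $\PSL(2,q)$. If $n$ is a power of $2$, it combines a theorem of Margolis \cite{Margolis} with a long calculation of traces. For the other orders it uses a special integral basis of a real cyclotomic field, a divisibility theorem for cyclotomic integers and estimates of coefficients in that basis. The estimates leave six cases, which are examined one by one, as is the order $12$. None of these ingredients is needed here.

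We do keep the setting of \cite{MRS,RS}, which rests on the method of Luthar and Passi \cite{LP} as extended to Brauer characters by Hertweck \cite{Hertweck}. Thus we argue by induction on $n$, compare $u$ with a group element having the same eigenvalues on the natural module, and read the Fourier transform of the partial augmentations from the Brauer characters of the symmetric powers $V_m$ of that module. These characters had been used for $\PSL(2,q)$ in \cite{Hertweck,Margolis}.

The new step is to consider, for each proper factorization $n=dk$, only those eigenvalues of $u$ on $V_d$ and $V_{d-2}$ which are $k$-th roots of unity. They are the eigenvalues on the fixed spaces of $u^k$, and by induction these spaces have dimensions $2$ and $0$, or $3$ and $1$. This leaves a single unknown residue $\pm\nu_k$ modulo $k$. Fourier inversion expresses the partial augmentations of $u$ in terms of the $\nu_k$, and their integrality forces $\nu_k\equiv\pm1 \bmod k$ for all $k$.

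The integrality argument is elementary and is given in Section~\ref{SectionNumber}. Section~\ref{SectionGroup} lists the results that we quote and derives Theorem~\ref{ZC} from Theorem~\ref{main}. The latter is proved in Section~\ref{SectionProof}.

\section{Number theoretical preliminaries}\label{SectionNumber}

We write $\varphi$ for Euler's function, $\Z_n$ for $\Z/n\Z$ and $\Z_n^\times$ for its group of units. Functions on $\Z_n$ are identified with $n$-periodic functions on $\Z$. The letters $r$ and $s$ always denote primes. Given integers $k\ge1$ and $\nu$, let $\delta^{(k)}_\nu$ be the sum of the characteristic functions of $\nu+k\Z$ and $-\nu+k\Z$. Its values on $\Z_k$ add up to $2$, also when these two classes coincide.

\begin{proposition}\label{Integrality}
Let $n$ be a positive integer with $n\not\equiv2\bmod4$. For each divisor $k$ of $n$ with $1<k<n$, let $\nu_k$ be an integer such that
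\begin{equation}\label{Congruence}
\nu_k\equiv\pm1 \bmod k/r\quad\text{for every prime } r\mid k,
\end{equation}
where the sign may depend on $r$. Suppose that the function
$$f=\sum_{\substack{k\mid n\\ 1<k<n}}\frac{\varphi(k)}{\varphi(n)}\left(\delta^{(k)}_{\nu_k}-\delta^{(k)}_1\right)$$
takes integer values and that $f(0)=0$. Then $f=0$.
\end{proposition}

\begin{proof}
Let $K$ be the set of those $k$ with $\nu_k\not\equiv\pm1\bmod k$. Only these contribute to $f$, so we assume that $K\ne\emptyset$ and look for a contradiction.

Let $k\in K$. All the functions $\delta_1^{(l)}$ with $l>1$ vanish at $0$, so $f(0)=0$ implies that $k\nmid\nu_k$. It follows that $\nu_k$ is coprime with $k$: this is clear if $k$ is prime, and otherwise each prime divisor of $k$ divides some $k/r$, so that \eqref{Congruence} applies. In particular $k\ge3$.

Among the sets of prime divisors of the elements of $K$ choose one, say $S$, which is minimal under inclusion. Let $K_S$ consist of the $k\in K$ whose set of prime divisors is $S$. Take an integer $x$ which is congruent to $1$ modulo every $k\in K_S$ and is divisible by every prime divisor of $n$ outside $S$. If $k\in K\setminus K_S$, then $k$ has a prime divisor outside $S$. Hence $x$ is not coprime with $k$, and both $\delta^{(k)}_{\nu_k}$ and $\delta^{(k)}_1$ vanish at $x$. Therefore
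\begin{equation}\label{Value}
f(x)=-\frac{1}{\varphi(n)}\sum_{k\in K_S}\varphi(k).
\end{equation}

The set $K_S$ is totally ordered by divisibility. This is obvious if $|S|=1$. Otherwise fix different primes $r,s\in S$. For $k\in K_S$ the signs in \eqref{Congruence} for $r$ and $s$ must be opposite, because $\nu_k\not\equiv\pm1\bmod k$. Thus $k/(rs)$ divides $2$, that is, $K_S\subseteq\{rs,2rs\}$.

Let $m$ be the largest element of $K_S$. Every other element of $K_S$ is at most half of the next one, and $\varphi(k)/k$ is constant on $K_S$. Moreover $\varphi(m)$ is a proper divisor of $\varphi(n)$, since $m$ is a proper divisor of $n$ and $n\not\equiv2\bmod4$. Hence
$$0<\sum_{k\in K_S}\varphi(k)<2\varphi(m)\le\varphi(n).$$
By \eqref{Value} we obtain $-1<f(x)<0$, a contradiction.
\end{proof}

\section{Group theoretical preliminaries}\label{SectionGroup}

Let $G$ be a finite group. For $\alpha\in\Q G$ and $h\in G$, the \emph{partial augmentation} $\varepsilon_h(\alpha)$ is the sum of the coefficients of $\alpha$ at the conjugates of $h$. As $\varepsilon_h(\alpha\beta)=\varepsilon_h(\beta\alpha)$, rationally conjugate elements have the same partial augmentations. We need four standard facts about an element $u$ of order $n$ in $\V(\Z G)$.

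\begin{enumerate}
\item[(A)] (Berman--Higman; see \cite[Proposition~1.5.1]{JR}.) If $z$ is central in $G$ and $\varepsilon_z(u)\neq0$, then $u=z$.

\item[(B)] \cite[Theorem~2.3]{Hertweck} We have $\varepsilon_h(u)=0$ unless $h^n=1$.

\item[(C)] \cite[Theorem~2.5]{MRSW} If all the partial augmentations of all the powers of $u$ are non-negative, then $u$ is rationally conjugate to an element of $G$.

\item[(D)] \cite[Theorem~3.2]{Hertweck} Let $F$ be an algebraically closed field of prime characteristic $p\nmid n$, and identify the roots of unity of $F$ with complex roots of unity, as in the definition of Brauer characters. Let $V$ be a finite dimensional $FG$-module with Brauer character $\chi$, and let $\chi(u)$ be the complex sum of the eigenvalues of $u$ on $V$. Then
$$\chi(u)=\sum_h\varepsilon_h(u)\chi(h),$$
where $h$ runs over representatives of the $p$-regular conjugacy classes of $G$.
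\end{enumerate}

From now on $q$ is a power of the prime $p$, $G=\SL(2,q)$ and $F$ is an algebraic closure of $\F_q$. We use the following description of the $p$-regular classes (see \cite[\S38]{Dornhoff}).

\begin{enumerate}
\item[(E)] The $p$-regular elements of $G$ are diagonalizable over $F$, and two of them are conjugate in $G$ if and only if they have the same eigenvalues. Those of order at most $2$ are central.
\end{enumerate}

For $m\ge0$ let $V_m$ be the $m$-th symmetric power of the natural $FG$-module $F^2$, and let $\chi_m$ be its Brauer character. If $h\in G$ has eigenvalues $\xi$ and $\xi^{-1}$, then its eigenvalues on $V_m$ are
\begin{equation}\label{Eigenvalues}
\xi^{m},\ \xi^{m-2},\ \dots,\ \xi^{2-m},\ \xi^{-m}.
\end{equation}
Suppose that $p\nmid n$, that $v\in\V(\Z G)$ satisfies $v^n=1$ and that $\xi^n=1$. We denote by $\mu_m(v,\xi)$ the multiplicity of $\xi$ as an eigenvalue of $v$ on $V_m$. Then
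\begin{equation}\label{Multiplicity}
\mu_m(v,\xi)=\frac1n\sum_{j\in\Z_n}\chi_m(v^j)\,\xi^{-j}=\mu_m(v,\xi^{-1}).
\end{equation}
The first equality is the orthogonality of the characters of a cyclic group. The second follows by complex conjugation, since the $\chi_m(v^j)$ are real by \eqref{Eigenvalues} and (D).

\begin{proposition}\label{Easy}
Let $u\in\V(\Z G)$ have order $n$, with $p\nmid n$.
\begin{enumerate}
\item If $n\le2$, then $u$ is a central element of $G$.
\item The matrix $\rho(u)$ has order $n$ and belongs to $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Some $\varepsilon_h(u)$ is non-zero. Then $h$ is central by (B) and (E), and $u=h$ by (A).

(2) For the order, it suffices to see that $\rho(v)\ne1$ whenever $v\in\langle u\rangle$ has prime order $r$. For $r=2$ this follows from (1). If $r$ is odd, then (A), (B) and (D) show that $\chi_1(v)$ is an integral linear combination, with coefficients adding up to $1$, of numbers $\xi+\xi^{-1}$ with $\xi$ of order $r$. So its trace from the $r$-th cyclotomic field to $\Q$ is $-2$. Hence $\chi_1(v)\ne2$ and $\rho(v)\ne1$.

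If $n\le2$, then $\rho(u)=u\in G$. Otherwise $\rho(u)$ has an eigenvalue $\xi\ne\pm1$. By \eqref{Multiplicity} the other eigenvalue is $\xi^{-1}$, so $\det\rho(u)=1$.
\end{proof}

We end this section by deriving Theorem~\ref{ZC} from Theorem~\ref{main}, along the lines of \cite{RS}. This requires one more known fact, which plays no role in the proof of Theorem~\ref{main}.

\begin{enumerate}
\item[(F)] Let $p$ be odd, $q\in\{p,p^2\}$ and $\overline G=\PSL(2,q)$. Then $\V(\Z\overline G)$ has no element of order $p^2$ \cite{CL}, and no element of order $pr$ with $r\ne p$ prime (\cite[Proposition~6.3]{Hertweck} for $q=p$ and \cite[Theorem~A]{BM} for $q=p^2$). Its elements of order $p$ are rationally conjugate to elements of $\overline G$ \cite[Proposition~6.1]{Hertweck}.
\end{enumerate}
Hertweck attributes these two propositions to R.~Wagner.

\begin{proof}[Proof of Theorem~\ref{ZC}]
The groups $\SL(2,2)\cong S_3$ and $\SL(2,4)\cong A_5$ are covered by \cite{HP} and \cite{LP}. Let $p$ be odd and $q\in\{p,p^2\}$. By Theorem~\ref{main} we only have to consider a torsion unit $u\in\V(\Z G)$ of order divisible by $p$.

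Let $J$ be the central involution of $G$ and let $\pi:\Z G\to\Z\overline G$ be the natural map. If $v\in\langle u\rangle$ and $\pi(v)=1$, then $\varepsilon_1(v)+\varepsilon_J(v)=1$, so $v\in\{1,J\}$ by (A). Thus the order of $\pi(u)$ is divisible by $p$. By (F) it equals $p$, and hence $u^p\in\{1,J\}$. After replacing $u$ by $Ju$ if necessary, $u$ has order $p$. If $\varepsilon_h(u)\ne0$, then (B) gives $h^p=1$ and $\varepsilon_{Jh}(u)=0$. Therefore $\varepsilon_h(u)=\varepsilon_{\pi(h)}(\pi(u))\ge0$ by (F). The same holds for the other generators of $\langle u\rangle$, so (C) applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{SectionProof}

Let $u\in\V(\Z G)$ have order $n$ with $p\nmid n$, and put $g=\rho(u)$. By Proposition~\ref{Easy}, $g$ is an element of $G$ with eigenvalues $\zeta$ and $\zeta^{-1}$, where $\zeta$ is a primitive $n$-th root of unity. The same proposition settles the case $n\le2$. So let $n\ge3$ and assume that the theorem holds for units of smaller order. Then
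\begin{equation}\label{Induction}
u^j \text{ is rationally conjugate to } g^j \text{ whenever } \gcd(j,n)>1.
\end{equation}
For such $j$, the units $u^j$ and $g^j$ have the same eigenvalues on every $V_m$, by (D) and \eqref{Multiplicity}.

If $n\equiv2\bmod4$, then $u^{n/2}=g^{n/2}$ is central by Proposition~\ref{Easy}, and \eqref{Induction} applies to $j=1+n/2$. Hence $u=u^{n/2}u^j$ is rationally conjugate to $g^{n/2}g^j=g$. We may therefore assume that $n\not\equiv2\bmod4$.

For $x,m\in\Z_n$ set
$$f(x)=\varepsilon_{g^x}(u)-\varepsilon_{g^x}(g)\qquad\text{and}\qquad \widehat f(m)=\sum_{x\in\Z_n}f(x)\,\zeta^{mx}.$$
Our aim is to show that $f=0$. By (E), $f(-x)=f(x)$, and the $g^x$ with $0\le x\le n/2$ represent, without repetitions, the conjugacy classes of elements of order dividing $n$. By (A), $f(x)=0$ if $2x\equiv 0\bmod n$. Thus
\begin{equation}\label{Transform}
\widehat f(m)=\sum_{0\le x\le n/2}f(x)\left(\zeta^{mx}+\zeta^{-mx}\right).
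\end{equation}
Using (B) and (D) we get $\widehat f(0)=0$, as $u$ and $g$ have the same augmentation, and $\widehat f(1)=\chi_1(u)-\chi_1(g)=0$, as $\rho(u)=\rho(g)$.

For each factorization $n=dk$ define a function on $\Z_k$ by
\begin{equation}\label{Component}
f_k(x)=\frac1n\sum_{j\in\Z_n^\times}\widehat f(dj)\,\zeta^{-djx}=\frac1n\Tr_{\Q(\zeta)/\Q}\left(\widehat f(d)\,\zeta^{-dx}\right).
\end{equation}
Then $f_1=f_n=0$. When $j$ runs over $\Z_n^\times$, the product $dj$ runs $\varphi(n)/\varphi(k)$ times over the elements of additive order $k$ in $\Z_n$. So the inversion formula $f(x)=\frac1n\sum_{m\in\Z_n}\widehat f(m)\zeta^{-mx}$ becomes
\begin{equation}\label{Inversion}
f=\sum_{\substack{k\mid n\\1<k<n}}\frac{\varphi(k)}{\varphi(n)}\,f_k.
\end{equation}

\begin{lemma}\label{Key}
Let $n=dk$ with $1<k<n$. Then $f_k=\delta^{(k)}_{\nu_k}-\delta^{(k)}_1$ for some integer $\nu_k$ satisfying \eqref{Congruence}.
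\end{lemma}

\begin{proof}
For $x\in\Z_k$ consider the integer
$$a(x)=\mu_d(u,\zeta^{dx})-\mu_{d-2}(u,\zeta^{dx}).$$
By \eqref{Multiplicity} we have $a(-x)=a(x)$.

\smallskip
\emph{Step 1: $a=\delta_1^{(k)}+f_k$.}
Let $\psi=\chi_d-\chi_{d-2}$. By \eqref{Eigenvalues}, $\psi(g^x)=\zeta^{dx}+\zeta^{-dx}$, and replacing $u$ by $g$ in the definition of $a$ gives $\delta_1^{(k)}$. Hence \eqref{Multiplicity} yields
$$a(x)-\delta_1^{(k)}(x)=\frac1n\sum_{j\in\Z_n}\left(\psi(u^j)-\psi(g^j)\right)\zeta^{-djx}.$$
The terms with $j\notin\Z_n^\times$ vanish by \eqref{Induction}. By (B), (D) and \eqref{Transform} we have $\psi(u)-\psi(g)=\widehat f(d)$. For $j\in\Z_n^\times$, the Galois automorphism $\zeta\mapsto\zeta^j$ turns this into $\psi(u^j)-\psi(g^j)=\widehat f(dj)$. So the right hand side is $f_k(x)$, as claimed.

If $r\mid k$ and $j\in\Z_n^\times$, then $\zeta^{djk/r}$ has order $r$. Thus $\sum_{i=0}^{r-1}f_k(x+ik/r)=0$ by \eqref{Component}, that is,
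\begin{equation}\label{Cosets}
\sum_{i=0}^{r-1}a(x+ik/r)=\sum_{i=0}^{r-1}\delta_1^{(k)}(x+ik/r)\quad\text{for all } x\in\Z_k \text{ and all primes } r\mid k.
\end{equation}
In particular, $\sum_{x\in\Z_k}a(x)=2$.

\smallskip
\emph{Step 2: $a(x)$ is even if $x=-x$ in $\Z_k$.}
There is at most one such $x$ other than $0$. Since $a$ is symmetric and has sum $2$, it is enough to prove that $a(0)=f_k(0)$ is even.

If $n$ has an odd prime divisor $r$, we use a pairing argument from \cite{RS}. Pairing each root of unity of order $r$ with its inverse and applying \eqref{Induction}, we get
$$\mu_m(u,1)\equiv\mu_m(u^r,1)=\mu_m(g^r,1)\equiv\mu_m(g,1)\bmod2$$
for every $m$. Hence $a(0)\equiv\delta_1^{(k)}(0)=0\bmod 2$.

Otherwise $n$ is a power of $2$ and $d$ is even. The minimal polynomial of $\zeta$ is $X^{n/2}+1$, so $\widehat f(1)=0$ means that $f(y+n/2)=f(y)$ for all $y$. As $\widehat f(0)=0$, formula \eqref{Component} gives
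$$-2f_k(0)=\sum_{y\in\Z_n}f(y)c(y),\quad\text{where}\quad
c(y)=\frac2n\Tr_{\Q(\zeta)/\Q}\left(1-\zeta^{dy}\right)=
\begin{cases}0,&\text{if }\zeta^{dy}=1;\\ 2,&\text{if }\zeta^{dy}=-1;\\ 1,&\text{otherwise.}\end{cases}$$
The sets $\{\pm y,\pm y+n/2\}$ partition $\Z_n$, and $f$ and $c$ are constant on each of them. Such a set has four elements unless $4y=0$. In that case it has two elements and $\zeta^{dy}=\pm1$, so $c(y)$ is even. Thus every set contributes a multiple of $4$ to the sum, and $f_k(0)$ is even.

\smallskip
\emph{Step 3: $a$ is non-negative.}
The $\zeta^{dx}$ with $x\in\Z_k$ are the $k$-th roots of unity. Hence, by \eqref{Induction},
$$\sum_{x\in\Z_k}\mu_{d-2}(u,\zeta^{dx})=\mu_{d-2}(u^k,1)=\mu_{d-2}(g^k,1)\le1.$$
The inequality comes from \eqref{Eigenvalues}: $\zeta^k$ has order $d$, and $0$ is the only multiple of $d$ between $2-d$ and $d-2$. Therefore $a$ is negative in at most one point $x$ of $\Z_k$, and there $a(x)=-1$. By symmetry such a point would satisfy $x=-x$, contrary to Step~2.

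\smallskip
We now know that $a$ is a symmetric function on $\Z_k$ with non-negative integer values and sum $2$, and that $a(x)$ is even when $x=-x$. So $a=\delta^{(k)}_{\nu_k}$ for some integer $\nu_k$, and $f_k=\delta^{(k)}_{\nu_k}-\delta^{(k)}_1$ by Step~1. For $x=\nu_k$ the left hand side of \eqref{Cosets} is positive. Then so is the right hand side, which means that $\nu_k\equiv\pm1\bmod k/r$.
\end{proof}

The function $f$ takes integer values and $f(0)=0$. By \eqref{Inversion}, Lemma~\ref{Key} and Proposition~\ref{Integrality} we conclude that $f=0$. In view of (B), $u$ and $g$ have the same partial augmentations. This applies equally to every generator $u^j$ of $\langle u\rangle$ and its image $g^j$, while the other powers of $u$ are covered by \eqref{Induction}. So, by (C), $u$ is rationally conjugate to some $h\in G$. Finally $\varepsilon_g(h)=\varepsilon_g(u)=1$, and hence $h$ is conjugate to $g$ in $G$. This proves Theorem~\ref{main}. \qed

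\end{document}
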